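\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\title{Higher order $q$-Painlev\'{e} system of type $D^{(1)}_{2n+3}$ and connection preserving deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
T. Masuda constructed a $q$-analogue of the Sasano system from a birational action of the affine Weyl group of type $D^{(1)}_{2n+3}$.
We prove, for every $n$, that it is the connection preserving deformation of a regular linear $q$-difference system of size $2n$.
We also give a linear system of size two on which the whole affine Weyl group acts by gauge transformations.
\end{abstract}

\section{Introduction}

This article concerns the {\it $q$-Sasano system} \cite{M}, a $q$-analogue of the higher order Painlev\'{e} system of type $D^{(1)}_{2n+2}$ \cite{Sas}.
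It is defined through a Weyl group action.
Let $\ell\geq5$, and let $q,\kappa_1,\ldots,\kappa_\ell\in\mathbb{C}^*$ be parameters, which are assumed throughout to be multiplicatively independent.
The root variables are
\[
	a_0=\frac{q}{\kappa_1\kappa_2},\quad a_i=\frac{\kappa_i}{\kappa_{i+1}}\quad(i=1,\ldots,\ell-1),\quad a_\ell=\kappa_{\ell-1}\kappa_\ell,
\]
and the dependent variables are $f_2,\ldots,f_{\ell-2}$.
For $i=1,\ldots,\ell-1$, the birational map $s_i$ exchanges $\kappa_i$ with $\kappa_{i+1}$, and
\begin{equation}\begin{split}\label{Eq:W}
	s_1&:\ f_2\mapsto a_1f_2,\qquad s_{\ell-1}:\ f_{\ell-2}\mapsto a_{\ell-1}f_{\ell-2},\\
	s_i&:\ f_{i-1}\mapsto f_{i-1}\frac{a_i(f_i+1)}{f_i+a_i},\quad f_i\mapsto\frac{f_i}{a_i},\quad f_{i+1}\mapsto f_{i+1}\frac{f_i+a_i}{f_i+1}\quad(2\leq i\leq\ell-2).
\end{split}\end{equation}
Formulas for $f_1$ and $f_{\ell-1}$ are to be ignored, and variables which are not displayed are fixed.
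We also put
\[
	\pi:\ \kappa_1\mapsto\frac{q}{\kappa_1},\quad\kappa_\ell\mapsto\frac{1}{\kappa_\ell},\quad f_i\mapsto\frac{a_i}{f_i};\qquad s_0=\pi s_1\pi,\quad s_\ell=\pi s_{\ell-1}\pi.
\]
In a product of maps, the rightmost factor is applied first.
These maps give an action of $\widetilde{W}=W(D^{(1)}_\ell)\rtimes\langle\pi\rangle$, which is a case of the representation of Tsuda and Takenawa \cite{TT}.
Our normalization is that of the $y$-variables of \cite{MOT}: the quiver is a chain of cycles of length two, with variables $f_i$ and $a_i/f_i$, whose four end vertices are doubled.
The translations
\begin{equation}\label{Eq:T}
	T_1=\pi\,s_1s_2\cdots s_{\ell-2}\,s_{\ell-1}s_\ell\,s_{\ell-2}\cdots s_2s_1,\qquad T_{k+1}=s_kT_ks_k
\end{equation}
act on the parameters by $T_k:\kappa_k\mapsto q\kappa_k$.
They are conjugate to each other, so we take $T_1$ as the time evolution and $t=\kappa_1$ as the time.
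For $\ell=2n+3$ this is the $q$-Sasano system of order $2n$.
It commutes with an affine Weyl group of type $D^{(1)}_{2n+2}$.

The case $n=1$ is $q$-$P_{\rm VI}$, which Jimbo and Sakai obtained as a connection preserving deformation \cite{JS}.
Lax forms are also known for the $q$-Garnier system and its generalizations with symmetry of type $A$ \cite{Sak,Su}.
The $q$-Sasano system has since been derived from cluster mutations \cite{MOT} and extended to non-commutative variables \cite{NC}.
To our knowledge, however, no Lax pair has been given for it when $n\geq2$.
Our purpose is to supply one.

In the differential case the answer is due to Sakai for $n=2$, and to Fuji, Inoue, Shinomiya and Suzuki \cite{FISS} in general.
The latter authors read off the spectral type
\begin{equation}\label{Eq:Type}
	\{(n,n),(n,n),(2n-1,1),(1^{2n})\}
\end{equation}
from a Dynkin diagram, and found the dependent variables as ratios of minors.
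We carry these two ideas over to $q$-difference systems, whose spectral types were introduced in \cite{SY}.
The four partitions \eqref{Eq:Type} are assigned to the poles, the zeros, the origin and infinity.
We show that ratios of minors are coordinates on the space of such systems, and that the connection preserving deformation is $T_1$ in these coordinates (Theorem \ref{Main_Thm}).

\begin{rem}
The assignment is suggested by the following observation.
Split the central vertex of the star-shaped diagram of \eqref{Eq:Type} into two adjacent vertices, one of which carries both legs $(n,n)$.
If the leg $(2n-1,1)$ is then deleted, the diagram $D_{2n+3}$ remains.
\end{rem}

A second aim is to realize the other elements of $\widetilde{W}$.
For every $\ell\geq5$, even or odd, we construct a system of size two on which all of $\widetilde{W}$ acts by gauge transformations (Theorem \ref{Thm:Two}).
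By a Laplace transformation we also obtain one regular system on which $T_1,\ldots,T_{2n+1}$ act together (Theorem \ref{Thm:Laplace}).

\begin{rem}
The system of size two is a symmetric $q$-difference system in the sense of Rains and Ormerod {\rm\cite{R,OR}}, and Rains' description of such systems by sheaves on rational surfaces led us to look for it.
The refactorization which realizes $s_2,\ldots,s_{\ell-2}$ is that of Kajiwara, Noumi and Yamada {\rm\cite{KNY}}.
The operators of Section {\rm\ref{Sec:Coord}} are variants of those in Noumi's representation of the affine Hecke algebra of type $C^\vee C_1$ {\rm\cite{NS}}.
\end{rem}

Section \ref{Sec:CPD} introduces the regular system and its deformation.
Section \ref{Sec:Main} identifies this deformation with the $q$-Sasano system, by way of the system of size two.
Section \ref{Sec:Laplace} treats the Laplace transformation.

\section{Connection preserving deformation}\label{Sec:CPD}

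Let $\ell=2n+3$, and write $t=\kappa_1$, $\mu=\kappa_{\ell-1}$, $\nu=\kappa_\ell$ and $\lambda=\kappa_2\cdots\kappa_{2n+1}$.
Put
\[
	(p_1,p_2;r_1,r_2)=\begin{cases}(\mu,\nu;1,\mu\nu)&(n\text{ even}),\\(1,\mu\nu;\mu,\nu)&(n\text{ odd}).\end{cases}
\]
We study the system
\begin{equation}\label{Eq:Lin}
	Y(qz)=A(z)Y(z),\quad A(z)\in GL_{2n}(\mathbb{C}(z)),
\end{equation}
under the following assumptions.
\begin{enumerate}
\item The only poles of $A(z)$ on $\mathbb{P}^1$ are simple ones at $z=p_1,p_2$. The two residues have rank $n$ and complementary images.
\item The kernels of $A(tr_1)$ and $A(tr_2)$ have dimension $n$.
\item $A(0)$ is diagonalizable with the eigenvalues $t,\ldots,t,t\lambda$, and $A(\infty)$ has the eigenvalues $\kappa_2,\ldots,\kappa_{2n+1}$.
\end{enumerate}
Generic data of the type \eqref{Eq:Type} which satisfy the Fuchs relation take this form after rescaling $z$ and $A$.

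Let $P$ act as $p_i$ on the image of the residue at $p_i$.
Then $(z-P)A(z)$ is a polynomial of degree one.
Therefore the assumptions are equivalent to
\begin{equation}\label{Eq:Triple}
	A(z)=(z-P)^{-1}X(z-tQ),\quad\mathrm{rank}\,(XQ-P)=1,
\end{equation}
where $P$, $Q$, $X$ are diagonalizable with the eigenvalues $p_1,p_2$ ($n$ times each), $r_1,r_2$ ($n$ times each), and $\kappa_2,\ldots,\kappa_{2n+1}$, respectively.
Let $\mathcal{M}$ be the space of these triples $(P,Q,X)$ up to simultaneous conjugation.
It does not depend on $t$.

We use the following result of Hausel, Letellier and Rodriguez-Villegas \cite{HLR1,HLR2}.
Take four semisimple conjugacy classes in $GL_N(\mathbb{C})$, with eigenvalue multiplicities $m_{i,j}$, whose determinants have product one.
Suppose that, for $0<k<N$, no choice of $k$ eigenvalues from each class has total product one.
Then the variety of solutions of $M_1M_2M_3M_4=1$ in these classes, up to conjugation, is either empty or smooth and connected of dimension $2N^2+2-\sum m_{i,j}^2$.

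This applies to the matrices $P^{-1},X,Q,(P^{-1}XQ)^{-1}$, since in any such choice some of $\kappa_2,\ldots,\kappa_{2n+1}$ fail to cancel.
It still applies if $P$ and $Q$ have arbitrary multiplicities $(a,2n-a)$ and $(b,2n-b)$, and the dimension is then
\begin{equation}\label{Eq:Dim}
	2n-2(a-n)^2-2(b-n)^2.
\end{equation}
In particular, $\mathcal{M}$ is smooth and irreducible of dimension $2n$; the next proof shows that it is not empty.
We put
\[
	Q'=XQX^{-1},\quad S=P-tQ'.
\]

\begin{lem}\label{Lem:Gen}
On a dense open subset of $\mathcal{M}$, none of $t,t^{-1},\kappa_2,\ldots,\kappa_{2n+1}$ is an eigenvalue of $Q'^{-1}P$.
In particular, $S$ is invertible there.
\end{lem}

\begin{proof}
It suffices to find one such point.
Take for $P$ and $Q'$ direct sums of $n$ blocks
$\left[\begin{smallmatrix}p_1&1\\0&p_2\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}r_1&0\\c_k&r_2\end{smallmatrix}\right]$.
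Each block of $Q'^{-1}P$ has determinant one, and its trace is a non-constant function of $c_k$.
Hence, for general $c_k$, the eigenvalues of $Q'^{-1}P$ are distinct and avoid the given set.
A matrix with a cyclic vector has a rank one perturbation with any other prescribed monic characteristic polynomial.
Let $X$ be such a perturbation with the eigenvalues $\kappa_2,\ldots,\kappa_{2n+1}$, and put $Q=X^{-1}Q'X$.
Then $XQ-P=Q'(X-Q'^{-1}P)$ has rank one.
\end{proof}

Following \cite{JS}, a {\it connection preserving deformation} is a rational gauge transformation of \eqref{Eq:Lin} into a system of the same type with $t$ replaced by $qt$.

\begin{lem}\label{Lem:CPD}
If $S$ is invertible, the connection preserving deformation exists and is unique up to conjugation.
It is given by
\begin{equation}\label{Eq:CPD}
	\widetilde{P}=S^{-1}PS,\quad\widetilde{Q}=S^{-1}Q'S,\quad\widetilde{X}=X,\quad\widetilde{t}=qt,
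\end{equation}
which is the compatibility condition of the Lax pair
\[
	Y(qz)=A(z)Y(z),\quad Y(z)=R(z)\widetilde{Y}(z),\qquad R(z)=1-\frac{qt}{z}\widetilde{Q}.
\]
\end{lem}

\begin{proof}
We have $\widetilde{P}-t\widetilde{Q}=S$, and hence $Q'\widetilde{P}=Q'S+tQ'\widetilde{Q}=(S+tQ')\widetilde{Q}=P\widetilde{Q}$.
These two relations mean that $(z-tQ')(z-\widetilde{P})=(z-P)(z-t\widetilde{Q})$.
Thus
\[
	A(z)=(z-P)^{-1}(z-tQ')X=(z-t\widetilde{Q})(z-\widetilde{P})^{-1}X.
\]
With $\widetilde{A}(z)=(z-\widetilde{P})^{-1}X(z-qt\widetilde{Q})$, this gives $A(z)R(z)=R(qz)\widetilde{A}(z)$.
Letting $z\to0$, we see that $\widetilde{A}(0)$ is conjugate to $qA(0)$.
So $\widetilde{A}$ is of the required type.

Two deformations $\widetilde{A},\widetilde{A}'$ are related by $\Gamma(qz)=\widetilde{A}'(z)\Gamma(z)\widetilde{A}(z)^{-1}$ with a rational matrix $\Gamma$.
Each orbit $q^{\mathbb{Z}}z_0\subset\mathbb{C}^*$ contains at most one of $p_1,p_2,qtr_1,qtr_2$.
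A pole of $\Gamma$ in $\mathbb{C}^*$ would therefore propagate to infinitely many points, so there is none.
At $z=0$ and at $z=\infty$, no two eigenvalues differ by a factor $q^k$ with $k\neq0$.
Comparing leading terms, we find that $\Gamma$ has order zero at both points.
Hence $\Gamma$ is constant.
\end{proof}

\section{$q$-Sasano system}\label{Sec:Main}

For $(P,Q,X)\in\mathcal{M}$, let $e_j$ be an eigenvector of $X$ for $\kappa_j$, and let $\xi$ be a row vector with $\ker\xi=\ker(XQ-P)$.
Define a matrix $\Xi$, with rows $0,\ldots,2n$ and columns $2,\ldots,2n+1$, by
\[
	\Xi_{2k,j}=\xi X^ke_j,\quad\Xi_{2k+1,j}=\xi Q^{-1}X^ke_j.
\]
We write $\Delta^I_J$ for its minor with the rows $I$ and the columns $J$.

\begin{thm}\label{Main_Thm}
Put $\theta_1=1$, $\theta_{2n+2}=(-1)^n$ and
\begin{equation}\label{Eq:Coord}
	\theta_k=\frac{\Delta^{1,\ldots,k-1}_{2,\ldots,k}}{\Delta^{0,\ldots,k-2}_{2,\ldots,k}},\qquad
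	f_k=\frac{\theta_{k+1}}{\kappa_{k+1}\theta_{k-1}}\qquad(k=2,\ldots,2n+1).
\end{equation}
Then $(f_2,\ldots,f_{2n+1})$ is an isomorphism from a dense open subset of $\mathcal{M}$ onto $(\mathbb{C}^*)^{2n}$.
In these coordinates, the connection preserving deformation \eqref{Eq:CPD} coincides, as a birational map, with the $q$-Sasano system $T_1$.
\end{thm}

\subsection{A linear system of size two}\label{Sec:Two}

In this subsection $\ell\geq5$ is arbitrary.
Choose $\alpha_j,\beta_j\in\mathbb{C}^*$ $(j=2,\ldots,\ell-1)$ with $\alpha_j\beta_j=\kappa_j$ and $\alpha_j/\beta_{j+1}=f_j$, and put
\begin{equation}\label{Eq:B}
	B(x)=D_-L_2L_3\cdots L_{\ell-1}D_+,
\end{equation}
where
\[
	L_j=\begin{bmatrix}\alpha_j&1\\x&\beta_j\end{bmatrix},\quad
	D_-=\begin{bmatrix}1-x/\kappa_1&0\\0&1\end{bmatrix},\quad
	D_+=\begin{bmatrix}1&0\\0&1-x/\kappa_\ell\end{bmatrix}.
\]
It is convenient to allow also factors $L_j=\left[\begin{smallmatrix}\alpha_j&\gamma_j\\\delta_jx&\beta_j\end{smallmatrix}\right]$ with
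\begin{equation}\label{Eq:Inv}
	\kappa_j=\frac{\alpha_j\beta_j}{\gamma_j\delta_j},\quad f_j=\frac{\alpha_j\gamma_{j+1}}{\gamma_j\beta_{j+1}}.
\end{equation}
These quantities are unchanged under $L_j\mapsto D_{j-1}L_jD_j^{-1}$ with constant diagonal matrices $D_j$.
By such changes we can successively reach $\gamma_j=\delta_j=1$ with any prescribed $\alpha_2$.
Hence $(\kappa,f)$ determines $B$ up to constant diagonal factors on both sides.
We write $\simeq$ for equality up to such factors, and $w(B)$ for the matrix at the point $w(\kappa,f)$.

\begin{thm}\label{Thm:Two}
For each $w\in\widetilde{W}$ there exist a rational function $c(x)$ and $U,V\in GL_2(\mathbb{C}(x))$ such that
\[
	w(B)=c\,UBV,\quad U(q/x)=U(x),\quad V(1/x)=V(x).
\]
Consequently, $w$ acts on the system $y(qx)=\mathcal{A}(x)y(x)$ with $\mathcal{A}(x)=B(qx)^{-1}B(1/x)$ by a gauge transformation, up to a scalar factor:
\[
	w(\mathcal{A})(x)=\frac{c(1/x)}{c(qx)}V(qx)^{-1}\mathcal{A}(x)V(x).
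\]
\end{thm}

\begin{proof}
The second formula follows from the first, because $U(qx)=U(1/x)$.
It remains to prove the first for the generators.

Let $2\leq i\leq\ell-2$ and $\rho=(\alpha_i+\beta_{i+1})/(\alpha_{i+1}+\beta_i)$.
The substitution
\[
	(\alpha_i,\beta_i,\alpha_{i+1},\beta_{i+1})\mapsto(\rho\alpha_{i+1},\ \beta_{i+1}/\rho,\ \alpha_i/\rho,\ \rho\beta_i)
\]
preserves $L_iL_{i+1}$.
Since $\beta_i/\alpha_{i+1}=a_i/f_i$, it induces the map $s_i$ of \eqref{Eq:W}.
Thus $s_i(B)\simeq B$.

For $s_1$ and $s_{\ell-1}$ we use the identities
\begin{align*}
	\begin{bmatrix}1&(a_1^{-1}-1)/\beta_2\\0&1\end{bmatrix}D_-L_2&=\begin{bmatrix}1-x/\kappa_2&0\\0&1\end{bmatrix}\begin{bmatrix}\alpha_2&a_1^{-1}\\x&\beta_2\end{bmatrix},\\
	L_{\ell-1}D_+\begin{bmatrix}1&(a_{\ell-1}-1)/\alpha_{\ell-1}\\0&1\end{bmatrix}&=\begin{bmatrix}\alpha_{\ell-1}&a_{\ell-1}\\x&\beta_{\ell-1}\end{bmatrix}\begin{bmatrix}1&0\\0&1-x/\kappa_{\ell-1}\end{bmatrix}.
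\end{align*}
By \eqref{Eq:Inv}, the right-hand sides induce $s_1$ and $s_{\ell-1}$.
So we have
\begin{equation}\label{Eq:s}
	s_1(B)\simeq U_0B,\quad s_{\ell-1}(B)\simeq BV_0,
\end{equation}
with constant upper triangular matrices $U_0,V_0$.

Conjugation by $\left[\begin{smallmatrix}0&1\\x&0\end{smallmatrix}\right]$ exchanges $\alpha_j$ with $\beta_j$ in every $L_j$, and so induces $f_j\mapsto a_j/f_j$.
Taking account of $D_\pm$, we get
\begin{equation}\label{Eq:pi}
	\pi(B)\simeq\frac{1-x\kappa_1/q}{1-x/\kappa_\ell}\begin{bmatrix}0&1\\u^{-1}&0\end{bmatrix}B\begin{bmatrix}0&v\\1&0\end{bmatrix},
\end{equation}
where $u=x^{-1}(1-x/\kappa_1)(1-x\kappa_1/q)$ and $v=x^{-1}(1-x/\kappa_\ell)(1-x\kappa_\ell)$.
These satisfy $u(q/x)=u(x)$ and $v(1/x)=v(x)$.
\end{proof}

Write $B=D_-G$, and let $g_1,g_2$ be the rows of $G$.
A tilde will indicate the image under $T_1$.

\begin{lem}\label{Lem:Time}
There exist constants $c_1,c_2\neq0$ and $c_3$, and a matrix $h$ whose entries are polynomials in $x+x^{-1}$, such that
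\begin{equation}\label{Eq:Time}
	\widetilde{G}h=KG,\quad K=\begin{bmatrix}0&c_1(x^{-1}-t)\\c_2(1-x/t)&c_3\end{bmatrix}.
\end{equation}
Moreover $\det h$ is a non-zero multiple of $x+x^{-1}-t-t^{-1}$.
\end{lem}

\begin{proof}
Let $V$ denote various rational matrices with $V(1/x)=V(x)$.
Since $s_\ell=\pi s_{\ell-1}\pi$ and $u$ is unchanged by $\kappa_1\mapsto q/\kappa_1$, formulas \eqref{Eq:s} and \eqref{Eq:pi} give
\[
	s_\ell(B)\simeq\frac{x}{(1-x/\kappa_{\ell-1})(1-x/\kappa_\ell)}BV.
\]
In the word \eqref{Eq:T}, the last two parameters are $(t,\kappa_\ell)$ when $s_\ell$ is applied.
The first and last parameters are $(1/t,1/\kappa_\ell)$ when $\pi$ is applied.
We absorb the factor $x/((1-x/\kappa_\ell)(1-x\kappa_\ell))$ into $V$ and obtain
\[
	\widetilde{B}\simeq\frac{1-x/(qt)}{1-x/t}\begin{bmatrix}0&1\\ \dfrac{x}{(1-xt)(1-x/(qt))}&0\end{bmatrix}U_0BV,
\]
with a constant upper triangular matrix $U_0$.
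This is \eqref{Eq:Time} with $h=x^{-1}(1-x/t)(1-xt)V^{-1}$.
The poles of $h=\widetilde{G}^{-1}KG$ in $\mathbb{C}^*$ lie among $\kappa_2,\ldots,\kappa_\ell$.
As $h(1/x)=h(x)$, they also lie among the inverses of these numbers, so there are none.
Finally, $\det\widetilde{G}/\det G$ is constant, so $\det h$ is proportional to $\det K$.
\end{proof}

\subsection{Coordinates}\label{Sec:Coord}

We return to $\ell=2n+3$ and prove the first assertion of Theorem \ref{Main_Thm} by constructing the inverse of \eqref{Eq:Coord}.
Let $f\in(\mathbb{C}^*)^{2n}$ be given.
Define $\theta_1,\ldots,\theta_{2n+2}$ by $\theta_1=1$, $\theta_{2n+2}=(-1)^n$ and $\theta_{k+1}=\kappa_{k+1}f_k\theta_{k-1}$.
We make the choice $\alpha_k=\theta_k/\theta_{k-1}$ in \eqref{Eq:B}, so that $\theta_k=\alpha_2\cdots\alpha_k$.
Then
\[
	G=CE,\quad C=L_2\cdots L_{2n+1},\quad E=\begin{bmatrix}\alpha_{\ell-1}&1-x/\nu\\x&\beta_{\ell-1}(1-x/\nu)\end{bmatrix},
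\]
and $\det E=d(x)/\nu$ with $d(x)=(x-\mu)(x-\nu)$.

Let $\mathcal{O}=\mathbb{C}[x,x^{-1}]$, and let $\mathcal{H}=\mathcal{O}^2E$ be the module of row vectors generated by the rows $E_1,E_2$ of $E$.
It consists of the $g\in\mathcal{O}^2$ for which $gG^{-1}$ is regular at $x=\mu,\nu$.
It has the basis $b_{2k}=x^kE_1$, $b_{2k+1}=x^kE_2$ $(k\in\mathbb{Z})$.
Let $\mathcal{H}_{i,j}$ be the span of $b_i,\ldots,b_j$.
The constant and leading coefficients of $E$ show that the following subspaces of $\mathcal{H}$ are cut out by the exponents of $x$ allowed in the two entries:
\begin{equation}\label{Eq:Window}
\begin{array}{c|cccc}
	&\mathcal{H}_{0,2n-1}&\mathcal{H}_{1,2n-1}&\mathcal{H}_{1,2n}&\mathcal{H}_{0,2n+1}\\\hline
	\text{first entry}&[0,n]&[1,n]&[1,n]&[0,n+1]\\
	\text{second entry}&[0,n]&[0,n]&[0,n+1]&[0,n+1]
\end{array}
\end{equation}
With $p=p_1+p_2$ and $r=r_1+r_2$, we define two operators on $\mathcal{O}^2$ by
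\begin{equation}\label{Eq:Hecke}
	(\mathsf{Q}g)(x)=\frac{(r-px)g(x)-d(x)(-x)^ng(1/x)}{1-x^2},\qquad\mathsf{P}=x\mathsf{Q}.
\end{equation}
The numerator vanishes at $x=\pm1$, because $r-p=(-1)^nd(1)$ and $r+p=d(-1)$.

\begin{lem}\label{Lem:Hecke}
\begin{enumerate}
\item $(\mathsf{P}-p_1)(\mathsf{P}-p_2)=(\mathsf{Q}-r_1)(\mathsf{Q}-r_2)=0$.
\item $\mathsf{Q}$ preserves $\mathcal{H}$ and $\mathcal{H}_{0,2n-1}$, and $\mathsf{P}$ preserves $\mathcal{H}_{1,2n}$ and $\mathcal{H}_{0,2n+1}$.
\item For any $g$, the module $\mathcal{O}g+\mathcal{O}\mathsf{P}g$ is stable under $\mathsf{P}$ and $\mathsf{Q}$.
\item $\mathsf{P}$ and $\mathsf{Q}$ commute with right multiplication by matrices over $\mathbb{C}[x+x^{-1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\phi^*(x)=\phi(1/x)$.
Write $\mathsf{Q}=b-a\iota$, where $a=d/(1-x^2)$, $b=(r-px)/(1-x^2)$ and $\iota g=(-x)^ng^*$.
Then $\iota^2=1$, $b+b^*=r$ and $xb+(xb)^*=p$.
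Hence $\mathsf{Q}^2-r\mathsf{Q}$ and $\mathsf{P}^2-p\mathsf{P}$ are both equal to $aa^*-bb^*$.
The Laurent polynomial $dd^*-(r-px)(r-p/x)$ is symmetric and vanishes at $\pm1$, so it is $\mu\nu(x-x^{-1})^2$.
Thus $aa^*-bb^*=-\mu\nu$, which proves the first assertion.

At $x=\mu,\nu$, the value of $\mathsf{Q}g$ is a multiple of that of $g$, so $\mathcal{H}$ is preserved.
By \eqref{Eq:Hecke}, the range of exponents $[i,j]$ is preserved by $\mathsf{Q}$ if $i+j=n$, and by $\mathsf{P}$ if $i+j=n+1$.
Now the second assertion follows from \eqref{Eq:Window}.
The third follows from the first and from $\mathsf{Q}\phi=\phi^*\mathsf{Q}+b(\phi-\phi^*)$, where $b(\phi-\phi^*)\in\mathcal{O}$ for $\phi\in\mathcal{O}$.
The fourth is clear.
\end{proof}

We consider three submodules of $\mathcal{H}$:
\[
	\mathcal{I}=\mathcal{O}g_1+\mathcal{O}g_2,\qquad\mathcal{I}_i=\mathcal{O}g_i+\mathcal{O}\mathsf{P}g_i\quad(i=1,2).
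\]

\begin{lem}\label{Lem:Band}
Each subspace $\mathcal{H}_{k,k+2n-1}$ is a complement in $\mathcal{H}$ to each of $\mathcal{I},\mathcal{I}_1,\mathcal{I}_2$.
\end{lem}

\begin{proof}
Call $(g,g')\in\mathcal{H}_{0,2n}\times\mathcal{H}_{1,2n+1}$ {\it banded} if the coefficients of $b_0,b_{2n}$ in $g$ and of $b_1,b_{2n+1}$ in $g'$ are non-zero.
Equivalently, its determinant with respect to $E_1,E_2$ is a polynomial of degree $2n$ with a non-zero constant term.
For a banded pair, the elements $x^kg,x^kg'$ provide, for each $i\in\mathbb{Z}$, exactly one element whose extreme terms are $b_i$ and $b_{i+2n}$.
So the assertion holds for $\mathcal{O}g+\mathcal{O}g'$.

The diagonal entries of $C$ are monic of degree $n$.
Also $C_{12}$ and $C_{21}/x$ are polynomials of degree less than $n$, and $\det C=\prod_{j=2}^{2n+1}(\kappa_j-x)$.
Therefore $(g_1,g_2)$ is banded, and the coefficients of $b_{2n}$ in $g_1$ and of $b_{2n+1}$ in $g_2$ are one.

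Since $\mathsf{P}g_i\in\mathcal{H}_{0,2n+1}$, we can subtract a multiple of $g_i$ from it to obtain generators of $\mathcal{I}_i$ in $\mathcal{H}_{0,2n}\times\mathcal{H}_{1,2n+1}$.
Up to a non-zero constant, their determinant with respect to $E_1,E_2$ is $(g_i\wedge\widehat{g}_i)/(1-x^2)$, where $\widehat{g}=x^{n+1}g^*$.
The vector $g_1(0)$ has a non-zero first entry, and $\widehat{g}_1(0)$ is a non-zero multiple of $(0,1)$.
For $g_2$ the same holds with the roles of $g_2(0)$ and $\widehat{g}_2(0)$ exchanged.
So $g_i\wedge\widehat{g}_i$ has a non-zero constant term.
It is anti-palindromic, and thus has degree $2n+2$.
Hence these generators are banded.
\end{proof}

Let $\varpi,\varpi_1,\varpi_2:\mathcal{H}\to\mathcal{H}_{1,2n}$ be the projections along $\mathcal{I},\mathcal{I}_1,\mathcal{I}_2$.
Note that
\begin{equation}\label{Eq:Agree}
	\varpi=\varpi_1\ \text{ on }\mathcal{H}_{0,2n},\qquad\varpi=\varpi_2\ \text{ on }\mathcal{H}_{1,2n+1}.
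\end{equation}
Let $X,X_1,X_2$ be the operators on $\mathcal{H}_{1,2n}$ induced by multiplication by $x$ through these three projections.
The eigenvalues of $X$ are the zeros $\kappa_2,\ldots,\kappa_{2n+1}$ of $\det C$.
Put
\[
	P=\mathsf{P}|_{\mathcal{H}_{1,2n}},\quad Q=X_1^{-1}P.
\]
By Lemma \ref{Lem:Hecke}, we have $\varpi_i\mathsf{P}=P\varpi_i$ $(i=1,2)$ and $\varpi_1\mathsf{Q}=Q\varpi_1$.
In particular, $P$ and $Q$ satisfy the quadratic relations of that lemma.

We also define linear forms $\xi,\xi',\eta$ on $\mathcal{H}_{1,2n}$.
Let $\eta$ be the coefficient of $b_{2n}$.
For $g\in\mathcal{H}_{0,2n-1}$, let $\xi(\varpi g)$ be $(-1)^n$ times the constant term of the first entry of $g$.
Let $\xi'(\varpi g)$ be the coefficient of $x^n$ in that entry, which is the coefficient of $b_{2n-1}$ in $g$.

\begin{lem}\label{Lem:Rel}
With $Q'=XQX^{-1}$, we have $X_2=Q'^{-1}P$, $\xi=\xi'Q$ and
\[
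	X-X_1=-\varpi_1(g_2)\otimes\xi',\qquad X-X_2=-X_2\varpi_2(g_1)\otimes\eta.
\]
\end{lem}

\begin{proof}
Let $g\in\mathcal{H}_{0,2n-1}$.
Then $\mathsf{Q}g\in\mathcal{H}_{0,2n-1}$, so $Q\varpi g=\varpi\mathsf{Q}g$ by \eqref{Eq:Agree}.
By \eqref{Eq:Hecke}, the coefficient of $x^n$ in $\mathsf{Q}g$ is $(-1)^ng(0)$.
This gives $\xi=\xi'Q$.
Since $xg$ and $x\mathsf{Q}g$ lie in $\mathcal{H}_{2,2n+1}$, we have
\[
	XQ\varpi g=\varpi_2(\mathsf{P}g)=PX_2^{-1}\varpi_2(xg)=PX_2^{-1}X\varpi g.
\]
Thus $Q'=PX_2^{-1}$.
Next, $xg-\xi'(\varpi g)g_2$ lies in $\mathcal{H}_{1,2n}$.
Applying $\varpi$ and $\varpi_1$ to it, we get the formula for $X-X_1$.
Finally, for $g\in\mathcal{H}_{1,2n}$, the element $xg-\eta(g)xg_1$ lies in $\mathcal{H}_{2,2n+1}$.
Applying $\varpi$ and $\varpi_2$ to it, we get the last formula.
\end{proof}

It follows that $XQ-P=(X-X_1)Q=-\varpi_1(g_2)\otimes\xi$.
This is not zero, because $\det X=\lambda$ while $\det PQ^{-1}$ is a monomial in $\mu,\nu$.
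So $XQ-P$ has rank one and kernel $\ker\xi$.

We now recover $\theta_k$ from $(P,Q,X)$.
Let $\omega_j=(\omega_{j,1},\omega_{j,2})$ be a non-zero row vector with $\omega_jC(\kappa_j)=0$.
The element $\omega_jG(x)/(x-\kappa_j)$ of $\mathcal{H}_{0,2n-1}$ projects to an eigenvector $e_j$ of $X$.
We have $G_{11}(0)=\theta_{2n+2}=(-1)^n$ and $G_{21}(0)=0$.
Moreover $G_{11}$ has degree at most $n$, and $G_{21}$ is monic of degree $n+1$.
Hence
\begin{equation}\label{Eq:Null}
	\omega_j=(-\kappa_j\,\xi e_j,\ \xi Q^{-1}e_j).
\end{equation}
Write a polynomial column whose second entry is divisible by $x$ as
\[
	{}^t\Bigl(\sum_ic_{2i}x^i,\ x\sum_ic_{2i+1}x^i\Bigr),
\]
and call the largest $i$ with $c_i\neq0$ its height.
Multiplication by $L_j$ raises the height by one and keeps the top coefficient.
So the first column of $L_2\cdots L_k$ has height $k-1$, with $c_{k-1}=1$ and $c_0=\theta_k$.
For $j=2,\ldots,k$, it is annihilated by $\omega_j$ at $x=\kappa_j$.
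By \eqref{Eq:Null}, these conditions read
\begin{equation}\label{Eq:Cramer}
	\sum_i(-1)^ic_i\,\Xi_{i,j}=0\quad(j=2,\ldots,k).
\end{equation}
Conversely, any non-zero column of the above form which satisfies \eqref{Eq:Cramer} is $L_2\cdots L_k$ times another column of that form, and so has height at least $k-1$.
Therefore $\Delta^{0,\ldots,k-2}_{2,\ldots,k}\neq0$.
Cramer's rule now gives the formula \eqref{Eq:Coord} for $\theta_k$.

We have thus obtained an injective morphism from $(\mathbb{C}^*)^{2n}$ to the space of conjugacy classes of triples, with \eqref{Eq:Coord} as a left inverse.
The multiplicities of the eigenvalues of $P$ and $Q$ are constant on the torus, and they must be $(n,n)$ by \eqref{Eq:Dim}.
So the image lies in $\mathcal{M}$.
An injective morphism between smooth irreducible complex varieties of the same dimension is an open embedding.
This proves the first assertion of Theorem \ref{Main_Thm}.

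\subsection{Derivation of the $q$-Sasano system}

It remains to show that the triple $(\widetilde{P},\widetilde{Q},\widetilde{X})$ attached to $T_1(f)$ is conjugate to \eqref{Eq:CPD}.
We take $f$ general, so that Lemma \ref{Lem:Gen} applies to $X_2=Q'^{-1}P$.
The operators \eqref{Eq:Hecke} are the same for $f$ and for $T_1(f)$, since $T_1$ fixes $\mu$ and $\nu$.

The matrix $K$ of Lemma \ref{Lem:Time} is invertible at $x=\mu,\nu$.
From \eqref{Eq:Time} we therefore get $\widetilde{\mathcal{H}}h\subset\mathcal{H}$ and $\mathcal{H}\,\mathrm{adj}(h)\subset\widetilde{\mathcal{H}}$.
The first row of \eqref{Eq:Time} is $\widetilde{g}_1h=c_1(x^{-1}-t)g_2$.
By Lemma \ref{Lem:Hecke}, it implies $\widetilde{\mathcal{I}}_1h\subset\mathcal{I}_2$.
Hence there is a linear map
\[
	\Phi:\widetilde{\mathcal{H}}_{1,2n}\to\mathcal{H}_{1,2n},\quad\Phi\widetilde{\varpi}_1(g)=\varpi_2(gh),
\]
and it satisfies $\Phi\widetilde{P}=P\Phi$ and $\Phi\widetilde{X}_1=X_2\Phi$.
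Its image contains that of $X_2+X_2^{-1}-t-t^{-1}$, because $\mathrm{adj}(h)h=\det h$.
So $\Phi$ is bijective by Lemma \ref{Lem:Gen}, and
\begin{equation}\label{Eq:PQ}
	\Phi\widetilde{P}\Phi^{-1}=P,\quad\Phi\widetilde{Q}\Phi^{-1}=X_2^{-1}P=P^{-1}Q'P.
\end{equation}

Put
\[
	u=(t-X_2)\varpi_2(g_1),\quad F=tX_2^{-1}-1=-P^{-1}S.
\]
The second row of \eqref{Eq:Time} shows that $\Phi\widetilde{\varpi}_1(\widetilde{g}_2)$ is a multiple of $u$.
Hence, by Lemma \ref{Lem:Rel}, there are linear forms $\eta_1,\eta_2$ with
\[
	\Phi\widetilde{X}\Phi^{-1}=X_2+u\otimes\eta_1,\quad FXF^{-1}=X_2+u\otimes\eta_2.
\]
Both matrices have the eigenvalues $\kappa_2,\ldots,\kappa_{2n+1}$.
Since
\[
	\det(x-X_2-u\otimes\eta_i)=\det(x-X_2)\bigl(1-\eta_i(x-X_2)^{-1}u\bigr),
\]
we obtain $(\eta_1-\eta_2)X_2^ku=0$ for all $k\geq0$.
The vector $u$ is cyclic for $X_2$.
Otherwise $X_2$ and $FXF^{-1}$ would induce the same operator on a non-zero quotient space, contrary to Lemma \ref{Lem:Gen}.
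Therefore $\eta_1=\eta_2$, that is, $\Phi\widetilde{X}\Phi^{-1}=FXF^{-1}$.

Conjugating this and \eqref{Eq:PQ} by $F^{-1}$, we find that $(\widetilde{P},\widetilde{Q},\widetilde{X})$ is conjugate to
\[
	(S^{-1}PS,\ S^{-1}Q'S,\ X).
\]
This is \eqref{Eq:CPD}, and the proof of Theorem \ref{Main_Thm} is complete.

\section{Laplace transformation}\label{Sec:Laplace}

The time $\kappa_1$ and the exponents $\kappa_2,\ldots,\kappa_{2n+1}$ play different roles in \eqref{Eq:Lin}, although $\widetilde{W}$ permutes them.
A Laplace transformation restores this symmetry.
In the equation $(z-P)Y(qz)=X(z-tQ)Y(z)$, we formally replace $Y(qz)$ by $\zeta\widehat{y}(\zeta)$ and $zY(z)$ by $\widehat{y}(\zeta/q)$.
We then pass to the unknown $(\zeta-X)\widehat{y}$ and apply a scalar gauge transformation.
The result is the system
\begin{equation}\label{Eq:Dual}
	y(\zeta)=N(\zeta)y(\zeta/q),\quad N(\zeta)=(\zeta-t)(\zeta-X)(\zeta P-tXQ)^{-1}.
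\end{equation}

\begin{thm}\label{Thm:Laplace}
Let $\zeta_0=\kappa_1\cdots\kappa_{2n+1}$.
\begin{enumerate}
\item $(\zeta-\zeta_0)N(\zeta)$ is a polynomial of degree two. Its constant and leading coefficients are invertible and of type $(n,n)$, and its determinant is a non-zero multiple of $(\zeta-\zeta_0)^{2n-1}\prod_{j=1}^{2n+1}(\zeta-\kappa_j)$.
\item Each of $s_1,\ldots,s_{2n}$ acts on \eqref{Eq:Dual} by a constant gauge transformation.
\item Each of $T_1,\ldots,T_{2n+1}$ acts on \eqref{Eq:Dual} by a rational gauge transformation.
\end{enumerate}
\end{thm}

\begin{proof}
Put $g=\varpi_2(g_1)$.
By Lemma \ref{Lem:Rel}, we have
\[
	X=X_2(1-g\otimes\eta),\quad\zeta P-tXQ=P(\zeta-t+t\,g\otimes\eta).
\]
Since $\det X_2=1$, we get $1-\eta(g)=\lambda$.
Inverting the rank one perturbation, we obtain
\begin{equation}\label{Eq:N}
	N(\zeta)=\Bigl(\zeta-X_2-\frac{\zeta}{\zeta-\zeta_0}\,u\otimes\eta\Bigr)P^{-1},\quad u=\varpi_2\bigl((t-x)g_1\bigr).
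\end{equation}
Also $N(0)=-Q'^{-1}$ and $\det(\zeta P-tXQ)=(\zeta-t)^{2n-1}(\zeta-\zeta_0)\det P$.
The first assertion follows.

For $1\leq i\leq2n$, Section \ref{Sec:Two} gives $s_i(B)=U_0BD$, where $U_0$ is constant and upper triangular, and $D$ is constant and diagonal.
Right multiplication by $D$ commutes with $x$ and $\mathsf{P}$.
It carries $\mathcal{H}$, the subspaces \eqref{Eq:Window} and $\mathcal{I}_2$ to the corresponding objects for $s_i(B)$.
So it intertwines the two operators $P$ and the two operators $X_2$, and it matches the two subspaces $\ker\eta=\mathcal{H}_{1,2n-1}$.
The vector $u$ is $t$ times the image under $\varpi_2$ of the first row of $B$, so the two lines $\mathbb{C}u$ are matched as well.
Hence the two terms $u\otimes\eta$ in \eqref{Eq:N} agree up to a scalar.
The residue of $\det N$ at $\zeta_0$ is proportional to that scalar, and by the first assertion it is non-zero and the same for both systems.
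So the scalar is one, which proves the second assertion.

For the third, it is now enough to treat $T_1$, for which Theorem \ref{Main_Thm} allows us to use \eqref{Eq:CPD}.
Put $J(\zeta)=\zeta\widetilde{P}-tX\widetilde{Q}$.
From $S=P-tQ'=\widetilde{P}-t\widetilde{Q}$ we get
\[
	(\zeta P-tXQ)(\zeta-X)^{-1}=P+SX(\zeta-X)^{-1}=S(\zeta-X)^{-1}J(\zeta)S^{-1}.
\]
Thus $S^{-1}NS=(\zeta-t)J(\zeta)^{-1}(\zeta-X)$.
With $\Gamma(\zeta)=(\zeta-t)^{-1}J(\zeta)S^{-1}$, we conclude that
\[
	\Gamma(\zeta)N(\zeta)\Gamma(\zeta/q)^{-1}=(\zeta-qt)(\zeta-X)(\zeta\widetilde{P}-qtX\widetilde{Q})^{-1}=\widetilde{N}(\zeta).\qedhere
\]
\end{proof}

\begin{rem}
The two remaining translations $T_{2n+2}$ and $T_{2n+3}$ are conjugate to $T_1$, so Theorem {\rm\ref{Main_Thm}} gives each of them a regular Lax pair.
We have not shown that they act by gauge transformations on the particular system \eqref{Eq:Dual}.
On the system of size two, all $2n+3$ translations act together by Theorem {\rm\ref{Thm:Two}}.
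\end{rem}

\end{document}
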